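\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ddiv}{div}
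\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\title[Universal boundaries on K-moduli spaces]{Universal anticanonical boundaries on K-moduli spaces and Baily--Borel compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine when a K-moduli space of Fano varieties is also a moduli space of log Calabi--Yau pairs. Over the locus where the connected automorphism groups of the K-polystable members are tori, we construct an anticanonical $\Q$-divisor on the universal family whose log canonical places on each fiber are exactly the divisors with vanishing $\beta$-invariant. We prove that a K-moduli space is the Baily--Borel compactification attached to an anticanonical boundary, log canonical in codimension one, if and only if this locus is everything. The condition holds for del Pezzo surfaces. It fails for cubic threefolds, cubic fourfolds and Fano threefolds of genus $12$.
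\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stability conditions and period maps give two different ways to compactify a moduli space, and it is a basic problem to decide when they agree.

For Fano varieties, the first way is now available in general. The K-polystable $\Q$-Fano varieties of a fixed dimension and volume are parameterized by a projective scheme, the K-moduli space (cf. \cite{ABHLX20,BLX22,BX19,CP21,LXZ22,XZ20} and the book \cite{Xu25}). To use the second way, one may attach to a general member $X$ a divisor $D\sim_{\Q}-K_X$, so that $(X,D)$ is a log Calabi--Yau pair. The Hodge line bundle of such pairs is semiample by \cite{BFMT25}, and its ample model is a compactification of Baily--Borel type. Between the two sit the K-moduli spaces of the pairs $(X,cD)$ with $0<c<1$, which change at finitely many walls (cf. \cite{ADL24,ABB+23}).

Cubic surfaces are the classical example in which these constructions match. Their K-moduli space is the GIT quotient (cf. \cite{OSS16}), which is the Baily--Borel compactification of a ball quotient (cf. \cite{ACT02}). The 27 lines give a boundary whose moduli of stable pairs recovers the toroidal compactification (cf. \cite{GKS21}). Zhao \cite{Zha23} proved that the sum of the lines stays log canonical and produces no walls for del Pezzo surfaces of degree $2$, $3$ and $4$, and that it does produce a wall in degree $1$. For K3 surfaces, a similar role is played by the recognizable divisors of \cite{AE23}. Most Fano varieties come with no distinguished divisor, which leads to the following questions.

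\begin{ques}
Fix a K-moduli stack of $\Q$-Fano varieties.
\begin{enumerate}[(1)]
\item Is there a divisor $D_X\sim_{\Q}-K_X$ on every member $X$, varying algebraically over the stack, such that all the pairs $(X,D_X)$ are log canonical? Can the K-stability of $X$ be read off from this one divisor?
\item When can the boundary be chosen so that there are no walls, and so that the K-moduli space is the Baily--Borel compactification?
\end{enumerate}
\end{ques}

To our knowledge, these questions have only been treated for particular families with particular divisors. We answer them in every dimension. Call a K-semistable $\Q$-Fano variety \emph{toral} if the identity component of the automorphism group of its K-polystable degeneration is a torus, possibly trivial. The toral varieties form an open substack $\cM^{\tor}$ of the K-moduli stack, which contains all the K-stable ones.

\begin{theorem}\label{main1}\textup{(Theorem \ref{universal}, Lemma \ref{noGa})}
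The universal family $\cX\to\cM^{\tor}$ carries an effective $\Q$-Cartier $\Q$-divisor $\cD$, containing no fiber, whose restrictions $D_X\sim_{\Q}-K_X$ have the following properties.
\begin{enumerate}[(1)]
\item Every pair $(X,D_X)$ is log canonical.
\item A prime divisor $E$ over $X$ is a log canonical place of $(X,D_X)$ if and only if $\beta_X(E)=0$. In particular, $X$ is K-stable if and only if $(X,D_X)$ is klt.
\item $K_{\cX/\cM^{\tor}}+\cD$ is $\Q$-linearly equivalent to the pull-back of a positive multiple of the CM line bundle.
\end{enumerate}
On the other hand, a K-polystable $X$ which is not toral has no $\Aut^0(X)$-invariant effective divisor $D\sim_{\Q}-K_X$ with $(X,D)$ log canonical.
\end{theorem}

It was known that each divisor with $\beta_X(E)=0$ is a log canonical place of some complement, which depends on $E$ and on $X$ (cf. \cite{BLX22,BLZ22,LXZ22}). In Theorem \ref{main1}, one complement serves for all $E$ and all $X$ at once, and it has no other log canonical places.

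For the second question, let $\cN$ be the normalization of an integral closed substack of the K-moduli stack whose general member is K-stable, and let $N$ be its good moduli space. The terms in (3) below are explained in Definition \ref{defBB}.

\begin{theorem}\label{main2}\textup{(Corollary \ref{nowalls}, Proposition \ref{BB}, Proposition \ref{converse})}
The following are equivalent.
\begin{enumerate}[(1)]
\item Every member of $\cN$ is toral.
\item The universal family over $\cN$ carries an effective $\Q$-Cartier $\Q$-divisor, containing no fiber, such that $D_X\sim_{\Q}-K_X$ and $(X,cD_X)$ is K-semistable for every member $X$ and every rational $0<c<1$.
\item The space $N$ is the Baily--Borel compactification of an anticanonical boundary on $\cN$ which is log canonical in codimension one.
\end{enumerate}
When they hold, one boundary satisfies both \textup{(2)} and \textup{(3)}, and its Hodge line bundle is a positive multiple of the CM line bundle.
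\end{theorem}

\begin{theorem}\label{main3}\textup{(Proposition \ref{surfaces}, Proposition \ref{higher})}
The conditions of Theorem \ref{main2} hold for every such $\cN$ parameterizing del Pezzo surfaces, smoothable or not. In particular, they hold for the K-moduli of del Pezzo surfaces of degree one. They fail for the K-moduli of cubic threefolds, of cubic fourfolds, and of prime Fano threefolds of genus $12$.
\end{theorem}

The divisor $\cD$ is an average of general pluri-anticanonical sections on the universal family, so it is not explicit. The main step is to move an arbitrary divisor over $X$, by a K-semistable degeneration, to a place where these sections have no base points. This combines semistable reduction for torus quotients with the behavior of log discrepancies under twists, which was used for a fixed variety in \cite{Li22,XZ20}. The projectivity of K-moduli spaces is an input of the proof.

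\section{Preliminaries}

\begin{convention}
The ground field is $\C$, and a member of a family means a fiber over a $\C$-point. For singularities of pairs we follow \cite{KM98}. The log discrepancy $A_{(X,\Delta)}$ is extended homogeneously to positive multiples of the valuations $\ord_E$, and $E$ is a \emph{log canonical place} if $A_{(X,\Delta)}(E)=0$.
\end{convention}

We recall the results on K-stability and on moduli only in the form in which they will be applied.

\begin{defn}
A \textup{log Fano pair} is a projective klt pair $(X,\Delta)$ with $-K_X-\Delta$ ample. If $\Delta=0$, then $X$ is a \textup{$\Q$-Fano variety}. For a prime divisor $E$ on a normal birational model $\mu:Y\to X$, with $n=\dim X$, we set
$$S_{(X,\Delta)}(E):=\frac{1}{(-K_X-\Delta)^n}\int_0^{\infty}\vol\big(\mu^*(-K_X-\Delta)-tE\big)\,dt$$
and $\beta_{(X,\Delta)}(E):=A_{(X,\Delta)}(E)-S_{(X,\Delta)}(E)$.
\end{defn}

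\begin{defn}
A \textup{special test configuration} of $(X,\Delta)$ is a $\G_m$-equivariant $\Q$-Gorenstein family of log Fano pairs $(\cY,\Delta_{\cY})\to\A^1$, together with an equivariant isomorphism with $(X,\Delta)\times\G_m$ over $\A^1\setminus\{0\}$. It \textup{induces} the prime divisor $E$ over $X$ if the restriction of $\ord_{\cY_0}$ to $\C(X)$ is a positive multiple of $\ord_E$.
\end{defn}

\begin{theorem}\label{valuative}\textup{(cf. \cite{Fuj19,Li17,BX19,LWX21})}
A log Fano pair $(X,\Delta)$ is K-semistable (resp. K-stable) exactly when $\beta_{(X,\Delta)}(E)\geq0$ (resp. $>0$) for all prime divisors $E$ over $X$. Suppose that it is K-semistable.
\begin{enumerate}[(1)]
\item One has $\beta_{(X,\Delta)}(E)=0$ if and only if $E$ is induced by a special test configuration with K-semistable central fiber. This test configuration is determined by $E$ up to base change $t\mapsto t^b$.
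\item The pair is K-polystable if and only if all these test configurations are products.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{alpha}\textup{(cf. \cite[Theorem 3.5]{FO18})}
Let $X$ be a K-semistable $\Q$-Fano variety of dimension $n$, and $D\sim_{\Q}-K_X$ be effective. Then $\ord_E(D)\leq(n+1)A_X(E)$ for every prime divisor $E$ over $X$.
\end{theorem}

Next we turn to the moduli spaces.

\begin{theorem}\label{Kmoduli}\textup{(cf. \cite{ABHLX20,LXZ22,XZ20,Xu25})}
The K-semistable $\Q$-Fano varieties of dimension $n$ and of a fixed volume are parameterized by a quotient stack $\cM=[U/\PGL]$, where $U$ is a quasi-projective scheme. It has a projective good moduli space $\phi:\cM\to M$. The closed points of $\cM$ are the K-polystable varieties, and their automorphism groups are reductive. The CM line bundle descends to an ample $\Q$-line bundle $\lambda$ on $M$. There is likewise a projective good moduli space for K-semistable log Fano pairs with fixed dimension, volume and denominator of the coefficients.
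\end{theorem}

We write $\pi:\cX\to\cM$ for the universal family. Fix an integer $m_0\geq2$ such that
$$\cL:=\cO_{\cX}(-m_0K_{\cX/\cM})$$
is a relatively very ample line bundle whose positive powers have no higher cohomology on the fibers. Each $\pi_*\cL^k$ is then a vector bundle whose formation commutes with base change.

\begin{theorem}\label{good}\textup{(cf. \cite{Alp13}, \cite[Theorem 4.12]{AHR20}, \cite[Theorem A.8]{AHLH23})}
The morphism $\phi$ has the following properties.
\begin{enumerate}[(1)]
\item It is universally closed, and each fiber over a $\C$-point has a unique closed point. The functor $\phi_*$ preserves coherence, commutes with flat base change, and satisfies the projection formula.
\item Let $X_0$ be K-polystable and $G=\Aut(X_0)$. There are an affine $G$-scheme $S$ of finite type, a fixed point $o\in S$, and an \'etale morphism $S\git G\to M$ such that $[S/G]\simeq\cM\times_M S\git G$, with $o$ corresponding to $X_0$.
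\item Let $R$ be a discrete valuation ring over $\C$ with fraction field $F$. After a finite extension of $F$, every morphism $\Spec F\to\cM$ extends over a discrete valuation ring dominating $R$.
\end{enumerate}
\end{theorem}

We call $S$ a \emph{slice} at $X_0$, and write $\cX_S\to S$ for the $G$-equivariant family over it. Every K-semistable variety degenerating to $X_0$ is a member of this family.

Finally, we recall the Hodge line bundle in the form of the moduli b-divisor. Let $F$ be a finitely generated field over $\C$, and $(X,D)$ be a geometrically integral projective klt pair over $F$ with $K_X+D\sim_{\Q}0$. Choose $r>0$ and a rational $r$-canonical form $\omega$ on $X$ with $\ddiv\omega=-rD$.

\begin{theorem}\label{moduli}\textup{(cf. \cite[Sections 2 and 5]{Amb04})}
The moduli b-divisor of $(X,D,\omega)$ assigns to each divisorial valuation $\nu:F^*\twoheadrightarrow\mathbb{Z}$, with valuation ring $R$, a rational number $\mathbf{M}_{\nu}(\omega)$ with the following properties.
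\begin{enumerate}[(1)]
\item Let $\cY$ be a normal flat projective model of $X$ over $R$ with integral special fiber $\cY_0$, and $\overline{D}$ be the closure of $D$. Regard $\omega$ as a rational section of $rK_{\cY/R}$. Then
$$\mathbf{M}_{\nu}(\omega)=\frac1r\ord_{\cY_0}(\omega)-\big(1-\lct(\cY,\overline{D};\cY_0)\big),$$
where the threshold is the largest real number $t\leq1$ such that $(\cY,\overline{D}+t\cY_0)$ is sub-log canonical.
\item If $\nu'$ lies over $\nu$ in a finite extension of $F$, with ramification index $e$, then $\mathbf{M}_{\nu'}(\omega)=e\,\mathbf{M}_{\nu}(\omega)$.
\end{enumerate}
\end{theorem}

Other choices of $r$ and $\omega$ change $\mathbf{M}$ by a $\Q$-linear equivalence.

\section{The toral case}

In this section, we construct the divisor $\cD$ of Theorem \ref{main1}. We will first show that any divisor over a toral $X$ can be moved into the semistable locus of the universal family. We then choose $\cD$ to be klt along this locus on every fiber.

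Note that the toral condition is open. Indeed, the automorphism groups of the members of a slice are closed subgroups of $G$, and a closed connected subgroup of a torus is a torus. Thus $\cM^{\tor}$ is the preimage of an open subset of $M$.

\subsection{Semistable points of the universal family}

For $k\geq1$, consider the coherent sheaf $\cE_k:=\phi_*\pi_*\cL^k$ on $M$, and the evaluation map
$$\ev_k:\pi^*\phi^*\cE_k\longrightarrow\cL^k.$$

\begin{defn}
The \textup{semistable locus} $\cX^{\sst}\subseteq\cX$ is the open substack where $\ev_k$ is surjective for some $k\geq1$. For a member $X$ of $\cM$, we write $X^{\sst}\subseteq X$ for the corresponding open subset, and $r_k(X)$ for the dimension of the image of $\cE_k$ in $H^0(X,\cL^k|_X)$.
\end{defn}

On a slice, the sections of the pull-back of $\cE_k$ to $S\git G$ are $H^0(\cX_S,\cL^k)^G$. Hence a point of $\cX_S$ is semistable if and only if some $G$-invariant section of a positive power of $\cL$ is nonzero there. It is enough to find a $G^0$-invariant section $\sigma$. Indeed, $\sigma$ is a root of the monic polynomial $\prod_{g\in G/G^0}(z-g\sigma)$, whose other coefficients are $G$-invariant sections of positive powers of $\cL$.

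Let $E$ be a prime divisor over $X$, and $c>0$ be a rational number. We denote by $w_{E,c}$ the valuation of $\C(X)(t)$ given by
$$w_{E,c}\Big(\sum f_it^i\Big):=\min_i\big(\ord_E(f_i)+ci\big).$$
It is a rational multiple of the order along a prime divisor over $X\times\A^1$, and its log discrepancy with respect to $(X\times\A^1,X\times\{0\})$ is $A_X(E)$. It has a center on the central fiber of every test configuration. If a special test configuration $\cY$ induces $E$, then $\ord_{\cY_0}$ is a multiple of some $w_{E,c}$ (cf. \cite[Section 4]{BHJ17}).

\begin{lemma}\label{crepant}
Let $\cY$ be a special test configuration of a $\Q$-Fano variety $X$, with $mK_{\cY}$ Cartier, and let $w=w_{E,c}$. Take $0\neq\sigma\in H^0(X,-mK_X)$ and $a\in\mathbb{Z}$, and let $\Gamma$ be the divisor of $t^a\sigma$ as a rational section of $-mK_{\cY/\A^1}$. Then
$$mA_{(\cY,\cY_0)}(w)-w(\Gamma)=mA_X(E)-\ord_E(\sigma)-ca.$$
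\end{lemma}

\begin{proof}
Consider the rational $m$-canonical form $(t^a\sigma)^{-1}\otimes(dt/t)^{\otimes m}$. Its divisor on $\cY$ is $-m\cY_0-\Gamma$, and the same description holds on $X\times\A^1$. Therefore the sub-pairs
$$\Big(\cY,\ \cY_0+\frac1m\Gamma\Big)\quad\text{and}\quad\Big(X\times\A^1,\ \Big(1+\frac am\Big)X\times\{0\}+\frac1m\ddiv(\sigma)\times\A^1\Big)$$
are crepant. The two sides of the formula are $m$ times the log discrepancies of $w$ with respect to them.
\end{proof}

The next statement is the main step of the proof.

\begin{prop}\label{reduction}
Let $X$ be a toral K-semistable $\Q$-Fano variety, and $E$ be a prime divisor over $X$. Then there are a special test configuration $\cY$ of $X$ with K-semistable central fiber, possibly trivial, and a rational number $c>0$, such that the center of $w_{E,c}$ on $\cY$ meets $\cY_0^{\sst}$. Moreover, $X^{\sst}$ is nonempty.
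\end{prop}

\begin{proof}
Take a slice $S$ at the K-polystable degeneration of $X$, so that $T:=G^0$ is a torus, and write $X=\cX_s$ with $s\in S$. Choose $T$-eigenfunctions $u_i$ generating the algebra $\cO(S)$, and finitely many $T$-eigensections $\sigma_j\in H^0(\cX_S,\cL)$ generating $\cL$. Their weights $\alpha_i$ and $\chi_j$ are normalized by
$$u_i(gy)=\alpha_i(g)u_i(y),\qquad\sigma_j(gp)=\chi_j(g)\,g_*\sigma_j(p),\qquad g\in T.$$
We discard the $u_i$ which vanish at $s$ and the $\sigma_j$ which vanish identically on $X$. These vanish over the whole closure of the orbit $Ts$.

Let $\Sigma$ be the rational polyhedral cone of real cocharacters $\eta$ of $T$ with $\langle\alpha_i,\eta\rangle\geq0$ for all $i$. On $\Sigma$ consider the rational piecewise linear function
$$\rho(\eta):=\min_j\big(\ord_E(\sigma_j|_X)+\langle\chi_j,\eta\rangle\big).$$

Let $\eta\in\Sigma$ be a rational point, and write $\eta=c\xi$ with $\xi$ integral and $c>0$ rational. The map $t\mapsto\xi(t)s$ extends to a morphism $\A^1\to S$. Pulling back $\cX_S$, we get a special test configuration $\cY$ of $X$ whose central fiber is K-semistable. Over $\G_m$, the section $\sigma_j$ pulls back to $t^{\langle\chi_j,\xi\rangle}\sigma_j|_X$. Let $\Gamma_j$ be its divisor on $\cY$, and put $w=w_{E,c}$. These sections generate $-m_0K_{\cY/\A^1}$, so $\min_jw(\Gamma_j)=0$. Lemma \ref{crepant} now gives
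\begin{equation}\label{twist}
\begin{aligned}
w(\Gamma_j)&=\ord_E(\sigma_j|_X)+\langle\chi_j,\eta\rangle-\rho(\eta),\\
m_0A_{(\cY,\cY_0)}(w)&=m_0A_X(E)-\rho(\eta).
\end{aligned}
\end{equation}
The pair $(\cY,\cY_0)$ is plt by inversion of adjunction, so $\rho(\eta)\leq m_0A_X(E)$. Thus $\rho$ is bounded above on $\Sigma$, and it attains its maximum at a rational point. From now on, let $\eta$ be such a point.

Let $I$ be the set of indices $i$ with $\langle\alpha_i,\eta\rangle=0$, and $J$ be the set of indices $j$ at which the minimum $\rho(\eta)$ is attained. There is no cocharacter $\eta'$ with $\langle\alpha_i,\eta'\rangle\geq0$ for all $i\in I$ and $\langle\chi_j,\eta'\rangle>0$ for all $j\in J$, since otherwise $\eta+\varepsilon\eta'$ would lie in $\Sigma$ and have a larger value of $\rho$. By Farkas' lemma, there are nonnegative integers $a_i$ and $b_j$, with the $b_j$ not all zero, such that
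$$\sum_{i\in I}a_i\alpha_i+\sum_{j\in J}b_j\chi_j=0.$$
Then $\sigma:=\prod_{i\in I}u_i^{a_i}\prod_{j\in J}\sigma_j^{b_j}$ is a $T$-invariant section of a positive power of $\cL$. For $i\in I$, the function $u_i$ pulls back to a nonzero constant on $\A^1$. For $j\in J$, we have $w(\Gamma_j)=0$ by \eqref{twist}. Hence $\sigma$ does not vanish at the generic point of the center of $w$, which is therefore semistable. Finally $\sigma|_X\neq0$, so $X^{\sst}$ is nonempty.
\end{proof}

We also need to know when there are few invariant sections.

\begin{lemma}\label{toric}
Let $X$ be toral and K-polystable. If $r_k(X)\leq1$ for all $k$, then $X$ is a toric variety.
\end{lemma}

\begin{proof}
Put $G=\Aut(X)$, $T=G^0$ and $R=\bigoplus_kH^0(X,\cL^k|_X)$. On a slice at $X$, the restriction $H^0(\cX_S,\cL^k)\to R_k$ is surjective. It stays surjective on invariants because $G$ is reductive, so $r_k(X)=\dim R_k^G$. By assumption, $R^G$ has Krull dimension at most one. The same holds for its integral extension $R^T$. Hence any two elements of $R^T$ of the same degree are proportional.

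The Futaki character of $X$ vanishes, so the origin is the barycenter of the Duistermaat--Heckman measure for the canonical linearization of $-K_X$. As $T$ acts effectively, the origin is an interior point of the weight polytope. Now let $f\neq0$ be a $T$-invariant rational function on $X$. We can write $f=\sigma/\sigma'$, where $\sigma$ and $\sigma'$ are eigensections of the same degree and the same weight $\chi$. There is a nonzero homogeneous eigensection $\tau\in R$ of weight $-l\chi$ for some $l\geq1$. Then $\sigma^l\tau$ and $\sigma'^l\tau$ lie in $R^T$, so $f^l$ is constant. By Rosenlicht's theorem $T$ has a dense orbit, and the normal variety $X$ is toric.
\end{proof}

\subsection{Construction of the boundary}

A general section is general on most fibers, but not on all of them. We deal with the remaining fibers by taking an average of many sections.

\begin{prop}\label{bertini}
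There are a line bundle $\Lambda$ on $M$ which is a positive multiple of $\lambda$, positive integers $k$ and $\ell$, and sections $\sigma_1,\dots,\sigma_\ell$ of $\cL^k\otimes\pi^*\phi^*\Lambda$ with the following property. For every toral member $X$, no $\sigma_i$ vanishes identically on $X$, and the divisor
$$D_X:=\frac{1}{\ell km_0}\sum_{i=1}^{\ell}\ddiv(\sigma_i|_X)$$
is such that $(X,D_X)$ is klt on $X^{\sst}$.
\end{prop}

\begin{proof}
We first choose $k$. The open locus in $\cX$ where $\ev_k$ is surjective can only grow when $k$ is replaced by a multiple. If $r_k(X)\geq2$, then $r_{kl}(X)\geq l+1$, since the monomials of degree $l$ in two independent sections are independent. So the open locus $\{r_k\geq2\}$ in $\cM$ can only grow as well. By noetherianity, we may take $k$ for which both loci are maximal. We then multiply $k$ by $\dim M+1$. By Proposition \ref{reduction} and Lemma \ref{toric}, we have arranged that
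\begin{enumerate}[(a)]
\item $\ev_k$ is surjective on all of $\cX^{\sst}$;
\item $r_k(X)\geq1$ for every toral $X$;
\item $r_k(X)>\dim M$ for every toral K-polystable $X$ which is not toric.
\end{enumerate}
Since $\lambda$ is ample, we can choose $\Lambda$ such that $\cE_k\otimes\Lambda$ is globally generated. Put
$$V:=H^0(M,\cE_k\otimes\Lambda)=H^0(\cX,\cL^k\otimes\pi^*\phi^*\Lambda),\qquad m:=km_0.$$
The restriction of $V$ to a member $X$ has dimension $r_k(X)$, and has no base points on $X^{\sst}$.

We claim that a very general $\sigma\in V$ vanishes identically on no toral member. The pairs $(X,\sigma)$ with $\sigma|_X=0$ form a closed substack of $\cM\times V$, so its image $Z\subseteq M\times V$ is closed. A section vanishing on $X$ also vanishes on the K-polystable degeneration of $X$. Hence the fiber of $Z$ over the point of a K-polystable $X$ is a linear subspace of $V$ of codimension $r_k(X)$. The union of the fibers of codimension greater than $\dim M$ is a constructible set of dimension less than $\dim V$, so it does not dominate $V$. By (c), the other toral K-polystable members are toric, and there are only countably many toric varieties up to isomorphism. By (b), each of them excludes a proper subspace of $V$. This proves the claim.

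Let $U'\subseteq U$ be the preimage of $\cM^{\tor}$, and put $e=\dim U$. Say that $\sigma\in V$ is \emph{good} at $u\in U'$ if $\sigma|_{X_u}\neq0$ and $(X_u,\ddiv(\sigma|_{X_u}))$ is log canonical on $X_u^{\sst}$, and that it is \emph{bad} otherwise. The bad pairs form a constructible subset of $U'\times V$, as one sees by taking simultaneous log resolutions over a stratification. Since $X_u$ is klt, Bertini's theorem on a log resolution shows that the bad sections at $u$ have codimension at least one in $V$. Therefore the $(e+1)$-tuples of sections which are all bad at a common point form a set of dimension at most
$$e+(e+1)(\dim V-1)<(e+1)\dim V.$$
Take $\ell>2e(n+1)$ and a very general $(\sigma_1,\dots,\sigma_\ell)\in V^{\ell}$. Then no $\sigma_i$ vanishes on a toral member, and at most $e$ of them are bad at any point of $U'$.

Now let $X$ be toral, and $E$ be a prime divisor over $X$ whose center meets $X^{\sst}$. If $\sigma_i$ is good, then $\ord_E(\sigma_i|_X)\leq A_X(E)$. If it is bad, we still have $\ord_E(\sigma_i|_X)\leq m(n+1)A_X(E)$ by Theorem \ref{alpha}. As $m\geq2$, we obtain
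$$\ord_E(D_X)\leq\Big(\frac1m+\frac{e(n+1)}{\ell}\Big)A_X(E)<A_X(E).$$
Thus $(X,D_X)$ is klt on $X^{\sst}$.
\end{proof}

The fibers of $\pi$ are geometrically integral, so each $\sigma_i$ defines a relative effective Cartier divisor over $\cM^{\tor}$. We set
$$\cD:=\frac{1}{\ell m}\sum_{i=1}^{\ell}\ddiv(\sigma_i),\qquad\text{so that}\qquad K_{\cX/\cM^{\tor}}+\cD\sim_{\Q}\frac1m\pi^*\phi^*\Lambda.$$
Since $\cD$ is defined on the stack, $D_X$ is invariant under $\Aut(X)$.

\begin{theorem}\label{universal}
For every toral member $X$, the pair $(X,D_X)$ is log canonical. A prime divisor $E$ over $X$ satisfies $A_{(X,D_X)}(E)=0$ if and only if $\beta_X(E)=0$.
\end{theorem}

\begin{proof}
Let $\cY$ be any special test configuration of $X$ with K-semistable central fiber. It gives a morphism $[\A^1/\G_m]\to\cM$ whose composition with $\phi$ is constant. In particular $\cY_0$ is toral, and the pull-back of $\Lambda$ is equivariantly trivial. So $\sigma_i$ pulls back to a $\G_m$-invariant section of $-mK_{\cY/\A^1}$, which equals $\sigma_i|_X$ over $\G_m$. Let $\cD_{\cY}$ be the pull-back of $\cD$. Applying Lemma \ref{crepant} with $a=0$ to each $\sigma_i$, we get
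\begin{equation}\label{same}
A_{(X,D_X)}(E)=A_{(\cY,\cY_0+\cD_{\cY})}(w_{E,c})
\end{equation}
for all $E$ and all rational $c>0$.

Given $E$, choose $\cY$ and $c$ as in Proposition \ref{reduction}. By Proposition \ref{bertini}, the pair $(\cY_0,D_{\cY_0})$ is klt on $\cY_0^{\sst}$. By inversion of adjunction (cf. \cite[Theorem 5.50]{KM98}), the pair $(\cY,\cY_0+\cD_{\cY})$ is plt near $\cY_0^{\sst}$. The center of $w_{E,c}$ lies in $\cY_0$ and meets this locus. Hence the right hand side of \eqref{same} is nonnegative, and it vanishes only if $w_{E,c}$ is a multiple of $\ord_{\cY_0}$. It follows that $(X,D_X)$ is log canonical. It also follows that every log canonical place $E$ is induced by such a $\cY$, so that $\beta_X(E)=0$ by Theorem \ref{valuative}.

Conversely, suppose that $\beta_X(E)=0$. By Theorem \ref{valuative}, $E$ is induced by some $\cY$ with K-semistable central fiber. Then $w_{E,c}$ is a multiple of $\ord_{\cY_0}$ for a suitable $c$. As $\cY_0$ is not contained in the support of $\cD_{\cY}$, equation \eqref{same} gives $A_{(X,D_X)}(E)=0$.
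\end{proof}

\begin{remark}
In particular, all divisors over a toral $X$ with $\beta_X(E)=0$ are toroidal with respect to a single log resolution. When $X$ is K-polystable, the log canonical places of $(X,D_X)$ are precisely the divisors given by the nontrivial one-parameter subgroups of $\Aut^0(X)$.
\end{remark}

\subsection{K-moduli of the pairs}

Log canonicity rules out walls by interpolation of K-stability (cf. \cite{ADL24}). This deduction is made in \cite{Zha23} for the lines on del Pezzo surfaces. Theorem \ref{universal} also controls K-stability and K-polystability.

\begin{corollary}\label{nowalls}
Let $0<c<1$ be rational, and $X$ be a toral member. Then $(X,cD_X)$ is K-semistable. It is K-stable (resp. K-polystable) if and only if $X$ is K-stable (resp. K-polystable).

Let $Z\subseteq M$ be a closed subvariety all of whose points are toral. Then $X\mapsto(X,cD_X)$ defines a finite bijective morphism from $Z$ onto a closed subvariety $Z_c$ of the K-moduli space of pairs. In particular, the normalization of $Z_c$ does not depend on $c$.
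\end{corollary}

\begin{proof}
The pair $(X,cD_X)$ is klt, and $-K_X-cD_X\sim_{\Q}-(1-c)K_X$. Hence
$$\beta_{(X,cD_X)}(E)=(1-c)\beta_X(E)+cA_{(X,D_X)}(E).$$
By Theorem \ref{universal}, both terms on the right are nonnegative, and they vanish for the same divisors $E$. This proves the claims on K-semistability and K-stability. For such a divisor $E$, the test configuration of the pair is the test configuration of $X$ with the closure of $cD_X\times\G_m$ as boundary. As $D_X$ is invariant under $\Aut(X)$, one of them is a product exactly when the other is. This proves the claim on K-polystability.

The family $(\cX,c\cD)$ over the reduced preimage of $Z$ gives a morphism to the K-moduli stack of pairs, and hence a morphism from $Z$ to its good moduli space. It sends the point of a K-polystable $X$ to the point of the K-polystable pair $(X,cD_X)$, so it is injective. Since $Z$ is projective, it is finite with closed image. A finite bijective morphism of complex varieties induces an isomorphism of normalizations.
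\end{proof}

\section{Baily--Borel compactifications}

In this section, we compute the Hodge line bundle of $\cD$. Let $\cN=[W/\PGL]$ be the normalization of an integral closed substack of $\cM$ whose general member is K-stable. Here $W$ is a normal variety, finite over $U$. The good moduli space $N$ of $\cN$ is a normal projective variety, finite over $M$, and a general fiber of $W\to N$ is a single orbit. We write $F=\C(W)$, and keep the notation $\pi:\cX_W\to W$ for the family. The total space $\cX_W$ is normal. Each of its prime divisors either dominates $W$ or is the preimage of a prime divisor of $W$.

\begin{defn}\label{defBB}
An \textup{anticanonical boundary} on $\cN$ is a $\PGL$-invariant effective $\Q$-divisor $\mathcal{B}$ on $\cX_W$, all of whose components dominate $W$, such that the generic fiber $(X_F,B_F)$ is klt and $K_{X_F}+B_F\sim_{\Q}0$.
\begin{enumerate}[(1)]
\item It is \textup{log canonical in codimension one} if $(\cX_W,\mathcal{B}+\pi^*P)$ is log canonical over the generic point of every prime divisor $P\subseteq W$.
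\item The space $N$ is the \textup{Baily--Borel compactification} of $\mathcal{B}$ if the moduli b-divisor of $(X_F,B_F)$ is the pull-back of an ample $\Q$-Cartier $\Q$-divisor $H$ on $N$. This means that, for a suitable form $\omega$, we have $\mathbf{M}_{\nu}(\omega)=\nu(H)$ for all divisorial valuations $\nu$ of $F$. We then call the class of $H$ the \textup{Hodge line bundle}.
\end{enumerate}
\end{defn}

\begin{remark}
The moduli b-divisor is the canonical extension of the Hodge line bundle of the family. By \cite{BFMT25} it is b-semiample, and its ample model is, up to Stein factorization, the compactification of the period image which is constructed there from this line bundle. Condition (2) says that this ample model is $N$. The proofs below do not use \cite{BFMT25}, and the compactifications in question need not be locally symmetric. A condition such as (1) is needed to make the comparison meaningful: when $N$ is a curve, it is the only normal projective model of its function field.
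\end{remark}

\begin{prop}\label{BB}
Suppose that every member of $\cN$ is toral. Then the pull-back of $\cD$ is an anticanonical boundary on $\cN$ which is log canonical in codimension one. The space $N$ is its Baily--Borel compactification, and the Hodge line bundle is the pull-back of $\frac1m\Lambda$.
\end{prop}

\begin{proof}
The divisor $\cD$ contains no fiber, so its components dominate $W$. By Theorem \ref{universal}, all its closed fibers are log canonical, and the general ones are klt. As these conditions are constructible, all fibers are log canonical and the generic one is klt. By inversion of adjunction (cf. \cite{Kaw07}), the threshold in Theorem \ref{moduli}(1) equals $1$ for the pull-back of $(\cX,\cD)$ to the ring of any divisorial valuation mapping to $\cN$. In particular, $\cD$ is log canonical in codimension one.

Put $r=\ell m$ and $\sigma=\sigma_1\cdots\sigma_\ell$. Choose a nonzero rational section $\tau$ of the pull-back of $\Lambda^{\ell}$ to $N$, and let $H=\frac1r\ddiv(\tau)$. This divisor is ample, since $N\to M$ is finite. The quotient $\omega:=\tau/\sigma$ is a rational $r$-canonical form on $X_F$ with $\ddiv\omega=-rD_F$.

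Let $\nu$ be a divisorial valuation of $F$, which need not have a center on $W$. By Theorem \ref{good}(3) and the finiteness of $\cN\to\cM$, there is a valuation $\nu'$ over $\nu$ in a finite extension of $F$ such that the generic point extends to a morphism $\Spec R'\to\cN$, where $R'$ is the ring of $\nu'$. Let $e$ be the ramification index. We compute $\mathbf{M}_{\nu'}$ on the pull-back $\cY$ of the universal family. There the threshold is $1$, and $\sigma$ does not vanish along $\cY_0$. Hence
$$e\,\mathbf{M}_{\nu}(\omega)=\mathbf{M}_{\nu'}(\omega)=\frac1r\ord_{\cY_0}(\omega)=\nu'(H)=e\,\nu(H),$$
as desired.
\end{proof}

\section{Discussion on the non-toral case}

In this section, we show that the toral condition cannot be weakened, and then we check it in some examples.

\subsection{The obstruction}

The following fact is known (cf. \cite{ABB+23}). We include the short proof.

\begin{lemma}\label{noGa}
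Let $X$ be a $\Q$-Fano variety, and $D\sim_{\Q}-K_X$ be an effective divisor such that $(X,D)$ is log canonical. If $D$ is invariant under $\Aut^0(X)$, then $\Aut^0(X)$ is a torus.
\end{lemma}

\begin{proof}
A connected linear algebraic group which is not a torus contains $\G_a$. So suppose that $\G_a$ acts nontrivially on $(X,D)$. Then $X$ has an invariant open subset $Z\times\A^1$ on which $\G_a$ acts by translating the coordinate $z$ of $\A^1$. As $D$ is invariant, we may shrink $Z$ so that it is smooth and $Z\times\A^1$ is disjoint from $D$. Take a rational $r$-canonical form $\omega$ with $\ddiv\omega=-rD$. It has no zeros or poles on $Z\times\A^1$, so it equals $\omega_Z\otimes(dz)^{\otimes r}$ for a form $\omega_Z$ on $Z$. It therefore has a pole of order $2r$ along $Z\times\{\infty\}$. This divisor has log discrepancy $-1$ with respect to $(X,D)$, a contradiction.
\end{proof}

Together with Theorem \ref{universal}, this completes the proof of Theorem \ref{main1}. A boundary as in Definition \ref{defBB} may a priori contain fibers, and it need not be $\Q$-Cartier. The Hodge line bundle excludes both possibilities.

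\begin{prop}\label{converse}
Let $\mathcal{B}$ be an anticanonical boundary on $\cN$ which is log canonical in codimension one, and suppose that $N$ is its Baily--Borel compactification. Then $\mathcal{B}$ is $\Q$-Cartier and contains no fiber, and all the pairs $(X_u,B_u)$ with $u\in W$ are log canonical. Moreover, every member of $\cN$ is toral.
\end{prop}

\begin{proof}
Let $\omega$ and $H$ be as in Definition \ref{defBB}, and $H_W$ be the pull-back of $H$ to $W$. Regard $\omega$ as a rational section of $rK_{\cX_W/W}$, with $r$ sufficiently divisible. Applying Theorem \ref{moduli}(1) to the prime divisors of $W$, where the threshold is $1$ by assumption, we get an equality of Weil divisors
\begin{equation}\label{cbf}
\ddiv(\omega)+r\mathcal{B}=r\,\pi^*H_W.
\end{equation}
Thus $\mathcal{B}$ is $\Q$-Cartier.

Fix a closed point $u\in W$, and a divisorial valuation $\nu$ of $F$ centered at $u$. Let $\cY$ be the base change of $\cX_W$ to its valuation ring. The pull-back of $\mathcal{B}$ to $\cY$ is $\overline{B_F}+a\cY_0$ with $a\geq0$, and $a=0$ if and only if $X_u$ is not contained in the support of $\mathcal{B}$. By \eqref{cbf}, we have $\frac1r\ord_{\cY_0}(\omega)=\nu(H)-a$. Therefore
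$$\nu(H)=\mathbf{M}_{\nu}(\omega)=\nu(H)-a-\big(1-\lct(\cY,\overline{B_F};\cY_0)\big).$$
Both subtracted terms are nonnegative, so both vanish. Hence $\mathcal{B}$ does not contain $X_u$, and $(\cY,\overline{B_F}+\cY_0)$ is log canonical. By adjunction its special fiber is log canonical. This fiber is obtained from $(X_u,B_u)$ by a field extension, so $(X_u,B_u)$ is log canonical. Also $B_u\sim_{\Q}-K_{X_u}$ by \eqref{cbf}.

Finally, $B_u$ is invariant under the stabilizer of $u$ in $\PGL$. Since $W\to U$ is finite, this stabilizer has finite index in $\Aut(X_u)$, and so it contains $\Aut^0(X_u)$. By Lemma \ref{noGa}, the group $\Aut^0(X_u)$ is a torus for every $u$. The image of $\cN$ in $\cM$ is closed, so it contains the K-polystable degenerations of its members. Thus every member is toral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If (1) holds, then the pull-back of $\cD$ satisfies (2) and (3) by Corollary \ref{nowalls} and Proposition \ref{BB}, and its Hodge line bundle is a positive multiple of $\lambda$. Proposition \ref{converse} shows that (3) implies (1). If (2) holds, then $(X,cD_X)$ is klt for all $c<1$, so $(X,D_X)$ is log canonical. Then (1) follows as in the last paragraph of the previous proof.
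\end{proof}

\subsection{Del Pezzo surfaces}

In dimension two, the obstruction occurs only at two rigid surfaces.

\begin{prop}\label{surfaces}
Every K-semistable klt del Pezzo surface other than $\PP^2$ and $\PP^1\times\PP^1$ is toral. In particular, the conditions of Theorem \ref{main2} always hold in dimension two.
\end{prop}

\begin{proof}
Let $X_0$ be a K-polystable surface which is not toral. As $\Aut(X_0)$ is reductive, $\SL_2$ acts nontrivially on $X_0$, and hence on its minimal resolution $Y$. The surface $Y$ is rational, so it is obtained from $\PP^2$ or from a Hirzebruch surface $\mathbb{F}_e$ by successively blowing up fixed points.

A nontrivial action of $\SL_2$ on $\mathbb{F}_e$ has no fixed point. Indeed, the tangent space at such a point would contain an invariant line, the tangent to the ruling. It would then be a trivial representation, and the action of the reductive group $\SL_2$ would be trivial. Blowing up a point of $\PP^2$ gives $\mathbb{F}_1$. Hence $Y$ is $\PP^2$ or some $\mathbb{F}_e$, and $X_0$ is one of $\PP^2$, $\PP^1\times\PP^1$, $\mathbb{F}_1$ and $\PP(1,1,e)$ with $e\geq2$. Only the first two have reductive automorphism groups. Both are smooth and rigid, so no other surface degenerates to them, and they do not lie in the closure of the K-stable locus.
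\end{proof}

\begin{remark}
Thus the wall found in \cite{Zha23} for del Pezzo surfaces of degree one is a feature of the 240 lines and not of the K-moduli space. Another boundary on the same family has no wall.
\end{remark}

\subsection{Threefolds and fourfolds}

From dimension three on, the obstruction appears in some of the best known moduli spaces.

\begin{prop}\label{higher}
The conditions of Theorem \ref{main2} fail for the K-moduli components of cubic threefolds, of cubic fourfolds, and of prime Fano threefolds of genus $12$.
\end{prop}

\begin{proof}
For cubic threefolds and fourfolds, K-polystability agrees with GIT polystability (cf. \cite{LX19,Liu22}). The secant variety of the rational normal quartic curve is a polystable cubic threefold with an effective action of $\PGL_2$ (cf. \cite{All03}). The secant variety of the Veronese surface is a polystable cubic fourfold with an effective action of $\PGL_3$ (cf. \cite{Laz09}). In genus $12$, the Mukai--Umemura threefold is K\"ahler--Einstein and has automorphism group $\PGL_2$, and the general member of its family is K-stable (cf. \cite{Don08}). In each case there is a member which is not toral.
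\end{proof}

\begin{remark}
Theorem \ref{main1} still applies to these families over $\cM^{\tor}$. For cubic threefolds, the classification of polystable cubics in \cite{All03} shows that only the point of the secant cubic has to be removed from the moduli space.
\end{remark}

\begin{thebibliography}{ABHLX20}

\bibitem[ABB+23]{ABB+23} K. Ascher, D. Bejleri, H. Blum, K. DeVleming, G. Inchiostro, Y. Liu, and X. Wang. Moduli of boundary polarized Calabi--Yau pairs. arXiv:2307.06522.

\bibitem[ABHLX20]{ABHLX20} J. Alper, H. Blum, D. Halpern-Leistner, and C. Xu. Reductivity of the automorphism group of K-polystable Fano varieties. \emph{Invent. Math.} 222 (2020).

\bibitem[ACT02]{ACT02} D. Allcock, J. Carlson, and D. Toledo. The complex hyperbolic geometry of the moduli space of cubic surfaces. \emph{J. Algebraic Geom.} 11 (2002).

\bibitem[ADL24]{ADL24} K. Ascher, K. DeVleming, and Y. Liu. Wall crossing for K-moduli spaces of plane curves. \emph{Proc. Lond. Math. Soc.} 128 (2024).

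\bibitem[AE23]{AE23} V. Alexeev and P. Engel. Compact moduli of K3 surfaces. \emph{Ann. of Math.} 198 (2023).

\bibitem[AHLH23]{AHLH23} J. Alper, D. Halpern-Leistner, and J. Heinloth. Existence of moduli spaces for algebraic stacks. \emph{Invent. Math.} 234 (2023).

\bibitem[AHR20]{AHR20} J. Alper, J. Hall, and D. Rydh. A Luna \'etale slice theorem for algebraic stacks. \emph{Ann. of Math.} 191 (2020).

\bibitem[All03]{All03} D. Allcock. The moduli space of cubic threefolds. \emph{J. Algebraic Geom.} 12 (2003).

\bibitem[Alp13]{Alp13} J. Alper. Good moduli spaces for Artin stacks. \emph{Ann. Inst. Fourier} 63 (2013).

\bibitem[Amb04]{Amb04} F. Ambro. Shokurov's boundary property. \emph{J. Differential Geom.} 67 (2004).

\bibitem[BFMT25]{BFMT25} B. Bakker, S. Filipazzi, M. Mauri, and J. Tsimerman. Baily--Borel compactifications of period images and the b-semiampleness conjecture of Prokhorov and Shokurov. arXiv:2508.19215.

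\bibitem[BHJ17]{BHJ17} S. Boucksom, T. Hisamoto, and M. Jonsson. Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs. \emph{Ann. Inst. Fourier} 67 (2017).

\bibitem[BLX22]{BLX22} H. Blum, Y. Liu, and C. Xu. Openness of K-semistability for Fano varieties. \emph{Duke Math. J.} 171 (2022).

\bibitem[BLZ22]{BLZ22} H. Blum, Y. Liu, and C. Zhou. Optimal destabilization of K-unstable Fano varieties via stability thresholds. \emph{Geom. Topol.} 26 (2022).

\bibitem[BX19]{BX19} H. Blum and C. Xu. Uniqueness of K-polystable degenerations of Fano varieties. \emph{Ann. of Math.} 190 (2019).

\bibitem[CP21]{CP21} G. Codogni and Zs. Patakfalvi. Positivity of the CM line bundle for families of K-stable klt Fano varieties. \emph{Invent. Math.} 223 (2021).

\bibitem[Don08]{Don08} S. Donaldson. K\"ahler geometry on toric manifolds, and some other manifolds with large symmetry. In \emph{Handbook of geometric analysis, No. 1}, International Press, 2008.

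\bibitem[FO18]{FO18} K. Fujita and Y. Odaka. On the K-stability of Fano varieties and anticanonical divisors. \emph{Tohoku Math. J.} 70 (2018).

\bibitem[Fuj19]{Fuj19} K. Fujita. A valuative criterion for uniform K-stability of $\Q$-Fano varieties. \emph{J. Reine Angew. Math.} 751 (2019).

\bibitem[GKS21]{GKS21} P. Gallardo, M. Kerr, and L. Schaffler. Geometric interpretation of toroidal compactifications of moduli of points in the line and cubic surfaces. \emph{Adv. Math.} 381 (2021).

\bibitem[Kaw07]{Kaw07} M. Kawakita. Inversion of adjunction on log canonicity. \emph{Invent. Math.} 167 (2007).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem[Laz09]{Laz09} R. Laza. The moduli space of cubic fourfolds. \emph{J. Algebraic Geom.} 18 (2009).

\bibitem[Li17]{Li17} C. Li. K-semistability is equivariant volume minimization. \emph{Duke Math. J.} 166 (2017).

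\bibitem[Li22]{Li22} C. Li. G-uniform stability and K\"ahler--Einstein metrics on Fano varieties. \emph{Invent. Math.} 227 (2022).

\bibitem[Liu22]{Liu22} Y. Liu. K-stability of cubic fourfolds. \emph{J. Reine Angew. Math.} 786 (2022).

\bibitem[LWX21]{LWX21} C. Li, X. Wang, and C. Xu. Algebraicity of the metric tangent cones and equivariant K-stability. \emph{J. Amer. Math. Soc.} 34 (2021).

\bibitem[LX19]{LX19} Y. Liu and C. Xu. K-stability of cubic threefolds. \emph{Duke Math. J.} 168 (2019).

\bibitem[LXZ22]{LXZ22} Y. Liu, C. Xu, and Z. Zhuang. Finite generation for valuations computing stability thresholds and applications to K-stability. \emph{Ann. of Math.} 196 (2022).

\bibitem[OSS16]{OSS16} Y. Odaka, C. Spotti, and S. Sun. Compact moduli spaces of del Pezzo surfaces and K\"ahler--Einstein metrics. \emph{J. Differential Geom.} 102 (2016).

\bibitem[Xu25]{Xu25} C. Xu. \emph{K-stability of Fano varieties}. Cambridge University Press, 2025.

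\bibitem[XZ20]{XZ20} C. Xu and Z. Zhuang. On positivity of the CM line bundle on K-moduli spaces. \emph{Ann. of Math.} 192 (2020).

\bibitem[Zha23]{Zha23} J. Zhao. Compactifications of moduli of del Pezzo surfaces via line arrangement and K-stability. arXiv:2301.12339.

\end{thebibliography}

\end{document}
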